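\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
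\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Almost sure regularity with one noise component]{Almost Sure Global Regularity for the Navier--Stokes Equations with One Noise Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandt and Kukavica showed that an It\^o noise generated by the vertical velocity alone makes strong solutions of the three-dimensional Navier--Stokes equations on the torus global with high probability, if its intensity is large. Their nonlinear noise has an exponent $k\ge4$, and for their linear noise the unforced part of the datum must vanish. We prove that, for the nonlinear noise with any $k\ge3$ and any positive intensity, every $\rH^1$ datum generates a solution which is global almost surely. For the linear noise, and for every $k\ge0$, we prove global existence with high probability for arbitrary $\rH^1$ data, with a rate which is uniform on bounded sets, and we identify the large-noise limit. The main new ingredient is an energy inequality, which rests on the sign of the energy exchange between the forced and the unforced part of the flow.
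\end{abstract}

\subjclass[2020]{35Q30, 60H15, 76D05}
\keywords{Stochastic Navier--Stokes equations, degenerate multiplicative noise, regularization by noise, one-component regularity}

\maketitle

\section{Introduction}

A superlinear It\^o noise which acts on the whole velocity field prevents blow-up in the three-dimensional Navier--Stokes equations almost surely \cite{HLL,BZZ}. Brandt and Kukavica \cite{BK} discovered that part of this effect survives when the noise is generated by a single velocity component. Their models belong to the family
\begin{equation}\label{eq:model}
 \rd u=[\nu\Delta u-\cB(u)]\rd t+\beta\norm{\nabla\cR u}_2^k\,\cM u\rd W_t,\qquad u(0)=u_0,
\end{equation}
on the torus $\T^3$. Here $\nu,\beta>0$, $k\ge0$, $\cB$ is the projected convection term, and $W$ is one real Brownian motion. The poloidal part $\cR u$ of the velocity is determined by $u_3$. The operator $\cM$ is either $\cR$ or the operator $K$ which maps $u$ to the Leray projection of $(0,0,u_3)$. The toroidal part $\cS u=u-\cR u$ receives no noise.

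For the \emph{linear noise} ($k=0$, $\cM=K$), it is proved in \cite{BK} that the probability of global existence tends to one as $\beta\to\infty$ if $\cS u_0=0$. For the \emph{nonlinear noise} ($\cM=\cR$) with $k\ge4$ and arbitrary $\rH^1$ data, the probability of blow-up is shown there to be at most $C\exp(-c\beta^{2/(2k+1)})$. Two questions are left open: whether the linear noise works for arbitrary data, and whether solutions are almost surely global for a fixed~$\beta$. We answer the first question, and we answer the second one for the nonlinear noise.

\subsection*{Main results}
\emph{Large noise.} For all $k\ge0$, both choices of $\cM$, and all $u_0\in\rH^1$, the probability of blow-up is $O(\beta^{-2/(10k+15)})$, uniformly on bounded sets of data. As $\beta\to\infty$, the solution converges to a flow of 2.5D type, and the space-time $\rL^6$-norm of $u_3$ tends to zero (Theorem~\ref{thm:large}).

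\emph{Fixed noise.} For the nonlinear noise with $k\ge3$, the probability of blow-up is zero for every $\beta>0$ and every $u_0\in\rH^1$ (Theorem~\ref{thm:as}). This covers all the exponents considered in \cite{BK}. We do not decide almost sure existence for $k<3$; see Remark~\ref{rem:as}.

\subsection*{Why a fixed intensity suffices}
Write $v=\cR u$ and $w=\cS u$. The noise destroys the energy identity, and what remains is
\begin{equation}\label{eq:w-energy}
 \frac12\frac{\rd}{\rd t}\norm w_2^2+\nu\norm{\nabla w}_2^2=(\cB(u),v)_2 .
\end{equation}
Taking absolute values on the right loses too much. At a fixed frequency, one expects a toroidal field of amplitude $A$ to sustain a poloidal field of amplitude $A^{2/(2k+1)}$, and the resulting bound is superlinear in $A^2$ for every~$k$.

We therefore keep track of the sign. The noise multiplies $v$ by a positive scalar and does not change its direction. The convection term turns $v$ toward the force exerted by $w$, and once the two are aligned, energy flows out of~$w$. A substantial flow in the opposite direction requires this force to change, and the number of such changes is bounded by the viscous dissipation. Carried out on each dyadic block and at each amplitude, this argument bounds $\E\int_0^T\norm{\nabla u}_2^2\rd t$. A Lyapunov function for the horizontal enstrophy then gives regularity.

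\subsection*{Relation to previous work}
The closest work is \cite{BK}. From it we take the model, the polarized form of the Lei--Lin norms \cite{LL}, the observation that the moduli of the Fourier modes carry no It\^o correction, the use of concave functions of $v$, and the comparison with a reduced flow. The reduced system was studied by Chemin and Zhang \cite{CZ15}, and the comparison is a stability argument for a large solution, in the tradition of \cite{PRST}. For large $\beta$, our addition is to measure the low modes of $v$ in a time-integrated norm. This accommodates the short spikes which are typical of strong multiplicative noise~\cite{BB}.

For noise acting on the whole state, regularization by a large linear noise goes back to \cite{GHV,RZZ}, and almost sure results with superlinear noise include \cite{BMX,HLL,BZZ,BFZ}. For instance, \cite{BZZ} covers the coefficient $\beta\norm{\nabla u}_2^ku$ if $k>2$, or if $k=2$ and $\beta$ is large. These proofs apply It\^o's formula to a concave function of a norm of the whole solution, which gives no damping when $\cR u$ is small compared with~$\cS u$. Transport noise yields global solutions with high probability by a different mechanism \cite{FL,Agr}. Our enstrophy estimates use the structure behind the one-component criteria of \cite{KZ,CT,ZP} and, as in \cite{CZ16}, the equation for the vertical vorticity.

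\subsection*{Organization}
Section~\ref{sec:prelim} fixes the setting and states the theorems. Section~\ref{sec:cont} provides a continuation criterion for all the models~\eqref{eq:model}. The large-noise theorem is proved in Section~\ref{sec:large}. Section~\ref{sec:energy} establishes the energy inequality, and Section~\ref{sec:as} deduces almost sure global existence.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Function spaces and conventions}
Let $\T^3=(\R/2\pi\Z)^3$ and $f=\sum_\xi\wh f(\xi)e^{i\xi\cdot x}$. A subscript $h$ refers to the first two coordinates. The space $\HH^s$ consists of the real, divergence-free, mean-zero fields in $\rH^s$, with norm $\norm{(-\Delta)^{s/2}f}_2$. We let $\cB(f,g)$ be the Leray projection of $(f\cdot\nabla)g$, and $\cB(f)=\cB(f,f)$. The Fourier projections onto $|\xi|\le N$ and $|\xi|>N$ are $\Pi_{\le N}$ and $\Pi_{>N}$. For $\lambda\in\DD=\{1,2,4,\dots\}$, the projection onto $\lambda\le|\xi|<2\lambda$ is~$\Pi_\lambda$. We write $y_\pm=\max\{\pm y,0\}$. Inequalities between differentials are meant in integrated form, and $M$ denotes a continuous local martingale which may change from line to line.

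\subsection{The one-component splitting}
If $\xi_h\ne0$, let $R_\xi$ be the orthogonal projection onto the line spanned by $(-\xi_3\xi_h,|\xi_h|^2)$, and otherwise let $R_\xi=0$. Let $S_\xi$ be the complementary projection in $\xi^\perp$. These are the symbols of $\cR$ and $\cS$, so that
\[
 v=\cR u=(-\nabla_h\Delta_h^{-1}\del_3u_3,\ u_3),\qquad w=\cS u=(w_h,0),\qquad\mdiv_hw_h=0 .
\]
The symbol of $K$ is $|\xi_h|^2|\xi|^{-2}R_\xi$ \cite[Lemma~2.2]{BK}. In both cases, therefore, $\cM$ has a symbol $m_\xi R_\xi$ with
\begin{equation}\label{eq:m}
 |\xi|^{-2}\le m_\xi\le1 .
\end{equation}
By Plancherel's theorem, $\norm{\nabla_hv}_2=\norm{\nabla u_3}_2$ and $\norm{\nabla v}_2\le\norm{\nabla\nabla_hv}_2$.

The following estimates are of the type used in \cite{KZ,CT,ZP,CZ16}.

\begin{lem}\label{lem:horizontal}
For $u\in\HH^2$,
\[
 |(\cB(u),\Delta_hw)_2|\le C\int|\nabla u_3||\nabla u||\nabla_hw|\rd x,\qquad
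 |(\cB(u),\Delta_hu)_2|\le C\int|\nabla u_3||\nabla u||\nabla_hu|\rd x .
\]
\end{lem}
\begin{proof}
By density we may take $u$ smooth. Since $v_h$ is a horizontal gradient, the function $\omega=\del_1u_2-\del_2u_1$ equals $\del_1w_2-\del_2w_1$, and $\Delta_hw=(-\del_2\omega,\del_1\omega,0)$. The third component of $\curl((u\cdot\nabla)u)$ is $u\cdot\nabla\omega-\curl u\cdot\nabla u_3$. Hence $(\cB(u),\Delta_hw)_2=(\curl u\cdot\nabla u_3,\omega)_2$, which gives the first bound.

Next, $(\cB(u),\Delta_hu)_2=-\sum_{j\le2}\sum_{i,l\le3}\int\del_ju_i\,\del_iu_l\,\del_ju_l\rd x$. The terms with $i=3$ or $l=3$ have the required form. With $A=\nabla_hu_h$, the other integrands add up to $(\tr A)(|A|^2-\det A)$, and $\tr A=-\del_3u_3$.
\end{proof}

\subsection{Fourier--Wiener norms}
Following \cite{BK}, put
\[
 X_s(f)=\sum_{\xi\ne0}|\xi|^s\bigl(|R_\xi\wh f(\xi)|+|S_\xi\wh f(\xi)|\bigr).
\]
Then $\norm f_\infty\le X_0(f)$, $\norm{\nabla f}_2\le CX_1(f)$, and $X_s(f)\le C\norm f_{\HH^{s'}}$ for $s'>s+\frac32$. By H\"older's inequality, $\log X_s(f)$ is convex in~$s$. Since $\sum_{\xi\ne0}|\xi|^{-2}(1+|\xi_h|^2)^{-1}<\infty$, we also have
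\begin{equation}\label{eq:X0}
 X_0(f)^2\le C\bigl(\norm{\nabla f}_2^2+\norm{\nabla\nabla_hf}_2^2\bigr).
\end{equation}
The identity $(f\cdot\nabla)g=\mdiv(f\otimes g)$ gives
\begin{equation}\label{eq:conv}
 |\wh{\cB(f,g)}(\xi)|\le|\xi|\sum_\eta|\wh f(\eta)||\wh g(\xi-\eta)|,\qquad X_{-1}(\cB(f,g))\le\sqrt2\,X_0(f)X_0(g).
\end{equation}

\subsection{The stochastic model}
The filtration $(\cF_t)$ satisfies the usual conditions, and $u_0\in\HH^1$ is deterministic. For $k=0$, the factor $\norm{\nabla\cR u}_2^k$ in \eqref{eq:model} is one. We use the following case of the local theory of Agresti and Veraar \cite{AV}.

\begin{prop}\label{prop:local}
Equation \eqref{eq:model} has a unique maximal solution $(u,\tau_*)$. Its paths are continuous in $\HH^1$ and locally square integrable in $\HH^2$ on $[0,\tau_*)$, and $\sup_{t<\tau_*}\norm{\nabla u(t)}_2=\infty$ a.s.\ on $\{\tau_*<\infty\}$.
\end{prop}

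The hypotheses are verified in \cite[Theorem~3.1 and Proposition~3.2]{BK}, where the only property of the noise coefficient that is used is Lipschitz continuity on bounded subsets of $\HH^1$. This holds for all $k\ge0$, since the coefficient is $\beta\cM\varphi(\cR u)$ with $\varphi(y)=\norm{\nabla y}_2^ky$. Throughout, we write
\[
 r=\norm{\nabla v}_2,\qquad E=\norm{\nabla u}_2^2,\qquad\sigma=\beta r^k,\qquad
 \tau_n=n\wedge\inf\Bigl\{t<\tau_*:E(t)+\int_0^t\norm{\Delta u}_2^2\rd s\ge n\Bigr\}.
\]
Then $\tau_n<\tau_*$ and $\tau_n\uparrow\tau_*$ a.s.

\subsection{Main results}
Let $b$ be the solution of the reduced system
\begin{equation}\label{eq:reduced}
 \del_tb=\nu\Delta b-\cS\cB(b),\qquad b(0)=\cS u_0 .
\end{equation}
It is global, and $b_3=0$ (Lemma~\ref{lem:reference}).

\begin{thm}[Large noise, arbitrary data]\label{thm:large}
Let $k\ge0$, $\cM\in\{K,\cR\}$ and $u_0\in\HH^1$, and put $\gamma=2/(10k+15)$.
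\begin{enumerate}[(a)]
 \item There is a constant $C$, depending only on $\nu$, $k$ and an upper bound for $\norm{\nabla u_0}_2$, such that for all $\beta\ge1$ and $\eta\in(0,1]$,
 \[
  \bP\Bigl(\tau_*=\infty,\ \int_0^\infty X_0(u-b)^2\rd t\le\eta\Bigr)\ge1-C\eta^{-1}\beta^{-\gamma}.
 \]
 \item For every $q\in[2,10)$ and $\eta>0$,
 \[
  \lim_{\beta\to\infty}\bP\Bigl(\tau_*=\infty,\ \int_0^\infty\!\!\int_{\T^3}|u_3|^q\rd x\rd t\le\eta\Bigr)=1.
 \]
 If $X_0(u_0)<\infty$, this holds for every $q\in[2,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
(1) The theorem contains \cite[Theorem~2.7]{BK}, without any condition on $\cS u_0$, and the first assertion of \cite[Theorem~2.9]{BK}. It also allows $0\le k<4$, and $\cM=K$ in the nonlinear noise.

(2) By (a), $u\to b$ in $\rL^2(0,\infty;\rL^\infty)$ in probability. We have not optimized~$\gamma$.
\end{rem}

\begin{thm}[Almost sure global existence]\label{thm:as}
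Let $k\ge3$, $\cM=\cR$, $\beta>0$ and $u_0\in\HH^1$. Then $\bP(\tau_*=\infty)=1$. Moreover, there is a constant $C$, depending only on $\nu$ and $\beta$, such that for all $T>0$,
\begin{equation}\label{eq:energy-main}
 \E\Bigl[\,\sup_{t\le T}\norm{\cS u(t)}_2^2+\int_0^T\norm{\nabla u}_2^2\rd t\Bigr]\le C\bigl(1+T+\norm{u_0}_2^2\bigr).
\end{equation}
\end{thm}

\begin{rem}\label{rem:as}
The following heuristic indicates that $k=3$ is the energy-critical exponent. A toroidal field of unit energy, concentrated at scale $\lambda^{-1}$, exerts a force of $\rL^2$-size $\lambda^{5/2}$ on~$v$. Balancing this force against $\sigma^2\norm v_2$ gives $x^{2k+1}\sim\lambda^{3-k}$ for the scale-invariant amplitude $x=\lambda^{1/2}\norm v_2$. This stays bounded at small scales exactly when $k\ge3$. We do not claim that blow-up occurs for $k<3$. In that range, and for $\cM=K$, we only obtain Theorem~\ref{thm:large}.
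\end{rem}

\section{Radial noise and a continuation criterion}\label{sec:cont}

In this section $k\ge0$ and $\cM\in\{K,\cR\}$.

\subsection{Homogeneous observables}
The first lemma extends \cite[Lemma~4.1]{BK} from the modulus to other homogeneous functions.

\begin{lem}\label{lem:radial}
Let $y$ take values in a Euclidean space and satisfy $\rd y=F\rd t+\varsigma y\rd W$ on $[0,\tau_n]$, where $F$ has integrable paths and $\varsigma$ is real, bounded and progressively measurable. Let $H\ge0$ be Lipschitz, positively homogeneous of degree one, and continuously differentiable on $\{H>0\}$. Then
\[
 \rd H(y)=\one_{\{H(y)>0\}}\nabla H(y)\cdot F\rd t+\varsigma H(y)\rd W .
\]
The same holds after a stopping time $t'$ if $H$ depends on an $\cF_{t'}$-measurable parameter.
\end{lem}
\begin{proof}
Let $Q=\exp(\int\varsigma\rd W-\frac12\int\varsigma^2\rd t)$. By the product rule, $y/Q$ is absolutely continuous with derivative $F/Q$. Hence $H(y/Q)$ is absolutely continuous. Its derivative is $\nabla H(y)\cdot F/Q$ where it is positive, and vanishes a.e.\ on its zero set. Now apply the product rule to $H(y)=Q\,H(y/Q)$.
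\end{proof}

For $v_\xi=R_\xi\wh u(\xi)$ and $w_\xi=S_\xi\wh u(\xi)$, the lemma yields
\begin{equation}\label{eq:modes}
\begin{aligned}
 \rd|v_\xi|+\nu|\xi|^2|v_\xi|\rd t&\le|R_\xi\wh{\cB(u)}(\xi)|\rd t+\sigma m_\xi|v_\xi|\rd W,\\
 \rd|w_\xi|+\nu|\xi|^2|w_\xi|\rd t&\le|S_\xi\wh{\cB(u)}(\xi)|\rd t .
\end{aligned}
\end{equation}
We sum such inequalities as follows.

\begin{lem}\label{lem:sum}
Let $\theta$ be a bounded stopping time. Consider countably many continuous adapted processes $y_i\ge0$, with deterministic initial values, such that $\rd y_i+D_i\rd t\le F_i\rd t+\rd M_i$ on $[0,\theta]$, where $D_i,F_i\ge0$. Denote the sums over $i$ by $y$, $D$, $F$. Suppose that $\E\int_0^\theta F\rd t<\infty$ and $F\le\frac12D+F_*$ with $F_*\ge0$. Then, with $\Lambda=y(0)+\E\int_0^\theta F_*\rd t$,
\[
 \E\int_0^\theta D\rd t\le2\Lambda,\qquad\bP\Bigl(\sup_{t\le\theta}y>R\Bigr)\le\frac{2\Lambda}R\quad(R>0).
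\]
\end{lem}
\begin{proof}
We may assume $\Lambda<\infty$. Let $y'$ and $D'$ be the sums over a finite set of indices. Localization and Fatou's lemma give, for every stopping time $\theta'\le\theta$,
\[
 \E\Bigl[y'(\theta')+\int_0^{\theta'}D'\rd t\Bigr]\le y(0)+\E\int_0^\theta F\rd t\le\Lambda+\frac12\E\int_0^\theta D\rd t .
\]
Take $\theta'=\theta$ and let the finite set increase. Since the middle expression is finite, we obtain the first bound, and the right-hand side is at most $2\Lambda$. For the second bound, stop when $y'$ reaches $R$, and again let the set increase.
\end{proof}

\subsection{Continuation}
For $L>0$, let $\vartheta_L=\tau_*\wedge\inf\{t<\tau_*:\int_0^tX_0(u)^2\rd s\ge L\}$.

\begin{prop}\label{prop:cont}
There is $C_L$, depending only on $\nu$ and $L$, such that for $s\in[-1,1]$ and $R>0$,
\begin{equation}\label{eq:propagation}
 \E\int_0^{\vartheta_L}X_{s+2}(u)\rd t\le C_LX_s(u_0),\qquad\bP\Bigl(\sup_{t<\vartheta_L}X_s(u)>R\Bigr)\le\frac{C_LX_s(u_0)}R .
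\end{equation}
Moreover,
\begin{equation}\label{eq:criterion}
 \bP\Bigl(\tau_*<\infty,\ \int_0^{\tau_*}X_0(u)^2\rd t<\infty\Bigr)=0 .
\end{equation}
\end{prop}
\begin{proof}
Let $\varrho(\xi)=\min\{|\xi|,N\}^{s+1}$ and $Y_j=\sum_\xi\varrho(\xi)|\xi|^j(|v_\xi|+|w_\xi|)$. We have $\varrho(\xi)\le4\varrho(\eta)+4\varrho(\xi-\eta)$ and $Y_0^2\le Y_{-1}Y_1$. By \eqref{eq:conv}, the forcing terms in \eqref{eq:modes}, summed with the weights $\varrho(\xi)/|\xi|$, are at most
\[
 CX_0(u)Y_0\le\frac\nu2Y_1+C_*X_0(u)^2Y_{-1}.
\]
They are also at most $C_NX_0(u)^2$. Multiply the weighted inequalities by $\Gamma=\exp(-2C_*\int_0^tX_0(u)^2\rd s)$. Lemma~\ref{lem:sum} then applies on $[0,\vartheta_L\wedge\tau_n]$, with $y=\Gamma Y_{-1}$, $D=\Gamma(\nu Y_1+2C_*X_0(u)^2Y_{-1})$ and $F_*=0$. Since $\Gamma\ge e^{-2C_*L}$, letting $n,N\to\infty$ gives~\eqref{eq:propagation}.

Repeat the argument with $s=1$ and with $t\Gamma$ in place of~$\Gamma$. Now $y(0)=0$ and $F_*=\Gamma Y_{-1}\le X_1(u)$. By \eqref{eq:propagation} with $s=-1$, we have $\E\int_0^{\vartheta_L}F_*\rd t\le C_LX_{-1}(u_0)<\infty$. Therefore $\sup_{t<\vartheta_L}tX_1(u(t))<\infty$ a.s. On the event in \eqref{eq:criterion}, $\vartheta_L=\tau_*$ for some integer $L$, so $\norm{\nabla u}_2$ stays bounded near~$\tau_*$. By Proposition~\ref{prop:local}, this event is null.
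\end{proof}

\section{Large noise}\label{sec:large}

In this section, constants depend on $\nu$, $k$ and an upper bound for $\norm{\nabla u_0}_2$, but not on~$\beta$. We split $u-b$ into the low modes of $v$ and a remainder. The remainder stays small in $X_{-1}$ if the low modes are small in $\rL^2$ in time, and the It\^o correction provides this smallness.

\subsection{The reference flow}
The next lemma is a version of \cite[Lemma~5.1]{BK} for $\HH^1$ data.

\begin{lem}\label{lem:reference}
System \eqref{eq:reduced} has a unique global strong solution. It satisfies $\cR b=0$ and
\[
 \int_0^\infty\bigl(X_0(b)^2+\norm{\Delta b}_2^2\bigr)\rd t\le C .
\]
\end{lem}
\begin{proof}
The local theory is that of Proposition~\ref{prop:local}, without noise and with $\cS\cB$ in place of~$\cB$. The field $\cR b$ solves the heat equation with zero datum, so it vanishes. Thus $b_3=0$, and Lemma~\ref{lem:horizontal} gives $(\cB(b),\Delta_hb)_2=0$. Testing with $b-\Delta_hb$ and using \eqref{eq:X0}, we find $\int X_0(b)^2\rd t\le C$ on the interval of existence. Testing with $-\Delta b$ gives
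\[
 \frac{\rd}{\rd t}\norm{\nabla b}_2^2+\nu\norm{\Delta b}_2^2\le\nu^{-1}X_0(b)^2\norm{\nabla b}_2^2,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Proof of part (a)}
Define $N$ by $\beta^2=N^{5k+15/2}$, so that $N^{-1/2}=\beta^{-\gamma}$. We may assume that $N$ is large. Put
\[
 e=u-b-\Pi_{\le N}v,\qquad Z=\sum_{|\xi|\le N}|v_\xi| .
\]
Then $X_0(u-b)=X_0(e)+Z$, $Z\le CN^{1/2}r$, and $X_{-1}(e(0))\le CN^{-1/2}$. Let $\theta$ be the first time before $\tau_*$ at which
\[
 X_{-1}(e)\ge\frac\nu{12},\qquad\text{or}\qquad\int_0^tZ^2\rd s\ge1,\qquad\text{or}\qquad Z\ge N^{3/2},
\]
with $\theta=\infty$ if there is none. In the two steps below, integrals and suprema are taken over $[0,\theta\wedge\tau_*)$. The estimates are first obtained on $[0,\theta\wedge\tau_n]$, and then $n\to\infty$. Set $I=\E\int Z^2\rd t\le1$.

\emph{Step 1: The remainder.} The modes of $e$ are those of $w-b$, and the $v_\xi$ with $|\xi|>N$. They satisfy inequalities of the form~\eqref{eq:modes}. The sum of the forcing terms, with weights $|\xi|^{-1}$, is at most
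\[
 X_{-1}(\cB(u)-\cB(b))+X_{-1}(\Pi_{>N}\cB(b)).
\]
By \eqref{eq:conv}, the second term is at most $CX_0(b)X_0(\Pi_{>N/2}b)\le CN^{-1/2}\norm{\Delta b}_2^2$. Since $X_0(e)^2\le X_{-1}(e)X_1(e)$ and $X_{-1}(e)\le\nu/12$, the first term is at most
\[
 3X_0(e)^2+3X_0(e)X_0(b)+3Z^2+3ZX_0(b)\le\frac\nu2X_1(e)+\frac9\nu X_0(b)^2X_{-1}(e)+3Z^2+3ZX_0(b).
\]
We apply Lemma~\ref{lem:sum} with the factor $\exp(-18\nu^{-1}\int_0^tX_0(b)^2\rd s)$, which is bounded below by Lemma~\ref{lem:reference}. This gives
\begin{equation}\label{eq:remainder}
 \E\int X_1(e)\rd t+\bP\Bigl(\sup X_{-1}(e)\ge\frac\nu{12}\Bigr)\le C\bigl(N^{-1/2}+I^{1/2}\bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:difference}
 \E\int X_0(u-b)^2\rd t\le C\bigl(N^{-1/2}+I^{1/2}\bigr),\qquad\E\int X_0(u)^2\rd t\le C .
\end{equation}

\emph{Step 2: The low modes.} By Lemma~\ref{lem:radial} and \eqref{eq:conv}, the drift of $Z$ is at most $-\nu Z+NX_0(u)^2$. Its noise coefficient is $\sigma\tilde Z$, where $\tilde Z=\sum_{|\xi|\le N}m_\xi|v_\xi|\ge N^{-2}Z$ by~\eqref{eq:m}. We apply It\^o's formula to $Z-Z^2/(4N^{3/2})$, whose derivative lies in $[\frac12,1]$ for $0\le Z\le N^{3/2}$. With \eqref{eq:difference}, we obtain
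\[
 N^{3/2}\,\bP\bigl(\theta<\infty,\ Z(\theta)\ge N^{3/2}\bigr)+\E\int Z\rd t+N^{-3/2}\,\E\int\sigma^2\tilde Z^2\rd t\le CN .
\]
Since $\sigma^2\tilde Z^2\ge c\beta^2N^{-k-4}Z^{2k+2}$, it follows that $\E\int Z^{2k+2}\rd t\le C\beta^{-2}N^{k+13/2}$. H\"older's inequality and the choice of $N$ yield
\[
 I\le\Bigl(\E\int Z\rd t\Bigr)^{\frac{2k}{2k+1}}\Bigl(\E\int Z^{2k+2}\rd t\Bigr)^{\frac1{2k+1}}\le C\bigl(\beta^{-2}N^{3k+13/2}\bigr)^{\frac1{2k+1}}=CN^{-1}.
\]

Each of the three ways of stopping therefore has probability at most $CN^{-1/2}$. On $\{\theta=\infty\}$, we have $\tau_*=\infty$ a.s., by \eqref{eq:difference} and~\eqref{eq:criterion}. Markov's inequality and \eqref{eq:difference} complete the proof of (a).\qed

\subsection{Proof of part (b)}
By (a), there is $L$ such that $\bP(\vartheta_L=\infty)\to1$. Also, $u_3=(u-b)_3\to0$ in $\rL^2_{t,x}$ in probability. By interpolation, it suffices to show, for each $q>2$ in the stated range, that the $\rL^q$-norm of $u$ on $[0,\vartheta_L)\times\T^3$ is bounded in probability, uniformly in~$\beta$. If $X_0(u_0)<\infty$, this follows from \eqref{eq:propagation} with $s=0$. In general, let $2<q<10$, put $J_t=\int_0^t\sigma\rd W$, and write $u=u'+u''$, where
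\[
 \wh{u'}(\xi)=e^{-\nu|\xi|^2t}(S_\xi+Q_\xi R_\xi)\wh{u_0}(\xi),\qquad Q_\xi=\exp\bigl(m_\xi J-\tfrac12m_\xi^2\langle J\rangle\bigr).
\]

\emph{The linear part.} Let $R\ge1$ and $\alpha_i=2^{-i-1}$ for $i\ge0$. By the maximal inequality for exponential martingales, with probability at least $1-2/R$ we have
\[
 \alpha_iJ_t-\tfrac12\alpha_i^2\langle J\rangle_t\le\log\bigl(R(1+i)^2\bigr)\qquad\text{for all }i\ge0\text{ and }t<\tau_*.
\]
Then $Q_\xi\le R^2(1+i)^4$ whenever $\alpha_i\le m_\xi\le2\alpha_i$. By \eqref{eq:m}, $Q_\xi\le C_\delta R^2|\xi|^\delta$ for every $\delta>0$. So $u'$ is bounded in $\rL^\infty_t\HH^{1-\delta}\cap\rL^2_t\HH^{2-\delta}$, which embeds into $\rL^q_{t,x}$ for $\delta=\frac5q-\frac12$.

\emph{The nonlinear part.} The modes of $u''$ vanish at time zero and satisfy \eqref{eq:modes} with the same forcing terms. Put $s=-2/q$ and $s_0=(s-1)/2\in(-1,-\frac12)$, so that $X_{s_0}(u_0)\le C$. By \eqref{eq:conv} and logarithmic convexity,
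\[
 X_s(\cB(u))\le CX_0(u)X_{s+1}(u)\le CX_{s_0}(u)X_{s_0+2}(u).
\]
Stop when the continuous process $X_{s_0}(u)$ reaches~$R$. By \eqref{eq:propagation}, this happens before $\vartheta_L$ with probability at most $C/R$, and the stopped time integral of $X_s(\cB(u))$ has expectation at most~$CR$. Lemma~\ref{lem:sum} shows that $\sup_tX_s(u'')$ and $\int X_{s+2}(u'')\rd t$ are bounded in probability. Since $\norm{u''}_\infty^q\le X_s(u'')^{q-1}X_{s+2}(u'')$, the proof is complete.\qed

\section{The energy inequality}\label{sec:energy}

From now on, $k\ge3$, $\cM=\cR$, and $\beta>0$ is fixed. Constants depend only on $\nu$ and~$\beta$. The goal of this section is the following bound.

\begin{prop}\label{prop:energy}
For every $T>0$,
\[
 \E\Bigl[\,\sup_{t<T\wedge\tau_*}\norm{w(t)}_2^2+\int_0^{T\wedge\tau_*}E\rd t\Bigr]\le C\bigl(1+T+\norm{u_0}_2^2\bigr).
\]
\end{prop}

Fix $T$, let $\tau$ be one of the times $T\wedge\tau_n$, and put
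\[
 \cE=1+\norm{u_0}_2^2+\E\int_0^\tau E\rd t<\infty .
\]
Time integrals without limits are over $[0,\tau]$. All integrands of stochastic integrals below are bounded on this interval, so these integrals have mean zero.

\subsection{Dyadic blocks}
For $\lambda\in\DD$, let
\[
 v_\lambda=\Pi_\lambda v,\qquad x_\lambda=\lambda^{1/2}\norm{v_\lambda}_2,\qquad F_\lambda=-\Pi_\lambda\cR\cB(u).
\]
Then $\rd v_\lambda=(\nu\Delta v_\lambda+F_\lambda)\rd t+\sigma v_\lambda\rd W$. Since $(\cB(u),u)_2=0$, the identity \eqref{eq:w-energy} holds, and it implies
\begin{equation}\label{eq:w-blocks}
 \frac12\frac{\rd}{\rd t}\norm w_2^2+\nu\norm{\nabla w}_2^2\le\sum_{\lambda\in\DD}(F_\lambda,v_\lambda)_- ,
\end{equation}
where $(\cdot,\cdot)_-$ is the negative part of the $\rL^2$ scalar product. For real $\lambda\ge1$, we use the norm
\[
 |f|_\lambda=\norm{\min\{(-\Delta)^{1/2},\lambda\}f}_2\le\min\{\norm{\nabla f}_2,\lambda\norm f_2\}.
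\]

\begin{lem}\label{lem:product}
For $f,g\in\HH^1$ and $\lambda\ge1$, we have $\norm{\Pi_{\le2\lambda}\cB(f,g)}_2\le C_0\lambda^{1/2}|f|_\lambda|g|_\lambda$. In particular, $\norm{F_\lambda}_2\le C_0\lambda^{1/2}E$.
\end{lem}
\begin{proof}
Write $f=f'+f''$ with $f'=\Pi_{\le\lambda}f$, and likewise for~$g$. Then $\norm{\nabla f'}_2\le|f|_\lambda$, $\norm{f'}_\infty\le C\lambda^{1/2}|f|_\lambda$, and $\norm{f''}_2\le\lambda^{-1}|f|_\lambda$. The term $\cB(f',g')$ is bounded by $\norm{f'}_\infty\norm{\nabla g'}_2$. In divergence form, the mixed terms are bounded by $2\lambda\norm{f'}_\infty\norm{g''}_2$ and $2\lambda\norm{f''}_2\norm{g'}_\infty$. Finally, by \eqref{eq:conv}, each of the $O(\lambda^3)$ relevant Fourier coefficients of $\cB(f'',g'')$ is at most $C\lambda\norm{f''}_2\norm{g''}_2$.
\end{proof}

\subsection{Occupation times}
For $a>0$, define
\[
 \cT(\lambda,a)=\E\int\one_{\{a\le x_\lambda<2a\}}\rd t\le T,\qquad\phi_a(x)=\frac{ax}{a+x}.
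\]
On $[0,\infty)$, the function $\phi_a$ is concave, $0\le\phi_a\le a$, and $0\le\phi_a'\le1$.

\begin{lem}\label{lem:occupation}
For $\lambda\in\DD$ and $a>0$,
\begin{equation}\label{eq:occupation}
 \cT(\lambda,a)\le\frac{C\cE}{\lambda a+\lambda^2a^7}.
\end{equation}
Moreover, for every $\eps>0$,
\begin{equation}\label{eq:v-bounds}
 \E\int r^2\rd t\le\eps\cE+C_\eps T,\qquad\E\int\norm v_{\HH^{5/6}}^3\rd t\le C\cE .
\end{equation}
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:radial} and~\ref{lem:product}, the drift of $x=x_\lambda$ is at most $-\nu\lambda^2x+C_0\lambda E$, and its noise coefficient is~$\sigma x$. It\^o's formula for $\phi_a(x)$ gives
\[
 \E\int\Bigl(\nu\lambda^2x\phi_a'(x)-\frac12\sigma^2x^2\phi_a''(x)\Bigr)\rd t\le x(0)+C_0\lambda\,\E\int E\rd t\le C\lambda\cE .
\]
The integrand is nonnegative, and it is at least $ca(\lambda^2+\sigma^2)$ when $a\le x<2a$. Since $1+r^{2k}\ge r^6$ and $r^2\ge\lambda x^2$, we then have $\lambda^2+\sigma^2\ge c(\lambda^2+\lambda^3a^6)$. This proves~\eqref{eq:occupation}.

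Next, $\E\int r^2\rd t\le16\sum_{\lambda\in\DD}\sum_{a\in2^\Z}\lambda a^2\cT(\lambda,a)$. By \eqref{eq:occupation}, the terms are at most $C\cE a/(1+\lambda a^6)$. This majorant is summable in $(\lambda,a)$, because $\sum_aa/(1+\lambda a^6)\le C\lambda^{-1/6}$. Outside a finite set of pairs depending only on $\eps$, the sum is thus at most~$\eps\cE$. On that finite set we use $\cT\le T$. Similarly,
\[
 \E\int\lambda x_\lambda^3\rd t\le C\cE\sum_{a\in2^\Z}\frac{a^2}{1+\lambda a^6}\le C\lambda^{-1/3}\cE .
\]
Since $\norm v_{\HH^{5/6}}\le C\sum_\lambda\lambda^{1/3}x_\lambda$, Minkowski's inequality in $\rL^3(\rd t\otimes\rd\bP)$ gives the last bound.
\end{proof}

\subsection{The transfer of energy to the unforced part}
The next lemma is the central estimate. We freeze the frequencies of $w$ up to $N$ until they have changed by an amount~$\zeta$. Between two such times, the force on $v_\lambda$ is either small or has a nearly constant direction.

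\begin{lem}\label{lem:transfer}
Let $\lambda\in\DD$, $a>0$, $N\ge4\lambda$ and $\zeta\ge N^{1/2}$, and put $V=|v|_\lambda$. Then
\begin{multline}\label{eq:transfer}
 \E\int\one_{\{a\le x_\lambda<2a\}}(F_\lambda,v_\lambda)_-\rd t\\
 \le C\biggl[\frac{a^2N^{1/2}}\zeta\,\cE+\frac{a\lambda^2}{N^2}\,\cE+a\,\E\int\one_{\{V>\zeta\}}VE^{1/2}\rd t+a\zeta\bigl(\cT(\lambda,a)\,\cE\bigr)^{1/2}\biggr].
\end{multline}
\end{lem}
\begin{proof}
\emph{Step 1: Freezing.} Let $t_0=0$ and
\[
 t_{j+1}=\tau\wedge\inf\bigl\{t\ge t_j:|\Pi_{\le N}(w(t)-w(t_j))|_\lambda\ge\zeta\bigr\},\qquad I_j=[t_j,t_{j+1}].
\]
By continuity, $t_j=\tau$ for all large $j$, a.s. Put
\[
 w^j=\Pi_{\le N}w(t_j),\qquad\ell_j=|w^j|_\lambda,\qquad G_j=-\Pi_\lambda\cR\cB(w^j),\qquad\Xi=\frac{\lambda^2}{N^2}E+\one_{\{V>\zeta\}}VE^{1/2}.
\]
On $I_j$ we have $\ell_j\le E^{1/2}+\zeta$. We claim that, with a constant $C_1\ge C_0$,
\begin{equation}\label{eq:frozen}
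 \norm{F_\lambda-G_j}_2+\nu\norm{\Delta v_\lambda}_2\le C_1\lambda^{1/2}\bigl[\zeta(\ell_j+2\zeta)+\Xi\bigr]\qquad\text{on }I_j .
\end{equation}
Indeed, in $\Pi_\lambda(\cB(u)-\cB(\Pi_{\le N}u))$ one factor has frequency above~$N$. Since $2\lambda\le N/2$, the other one has frequency above~$N/2$. By Lemma~\ref{lem:product}, this term is at most $C\lambda^{1/2}\lambda^2N^{-2}E$. Next, $|\Pi_{\le N}u-w^j|_\lambda\le\zeta+V$, so the same lemma gives
\[
 \norm{\Pi_\lambda(\cB(\Pi_{\le N}u)-\cB(w^j))}_2\le2C_0\lambda^{1/2}(\zeta+V)(\ell_j+\zeta+V).
\]
Also, $\norm{\Delta v_\lambda}_2\le4\lambda V\le4\lambda^{1/2}\zeta V$. The product $(\zeta+V)(\ell_j+\zeta+V)$ dominates $\zeta V$, and it is at most $2\zeta(\ell_j+2\zeta)$ if $V\le\zeta$. If $V>\zeta$, then $\zeta<V\le E^{1/2}$, and it is at most $8VE^{1/2}$. This proves~\eqref{eq:frozen}.

Call $j$ \emph{active} if $t_j<\tau$ and
\[
 \norm{G_j}_2>10C_1\lambda^{1/2}\zeta(\ell_j+2\zeta).
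\]
This event belongs to $\cF_{t_j}$. Since $\norm{G_j}_2\le C_0\lambda^{1/2}\ell_j^2$, an active index satisfies $\ell_j>10\zeta$.

\emph{Step 2: Inactive intervals.} On such an interval, \eqref{eq:frozen} gives $\norm{F_\lambda}_2\le C\lambda^{1/2}(\zeta E^{1/2}+\zeta^2+\Xi)$. The term $\zeta^2$ may be dropped. This is clear if $\zeta\le E^{1/2}$, and otherwise $\norm{F_\lambda}_2\le C_0\lambda^{1/2}E\le C_0\lambda^{1/2}\zeta E^{1/2}$. Hence $|(F_\lambda,v_\lambda)_2|\le Ca(\zeta E^{1/2}+\Xi)$ when $x_\lambda<2a$. By the Cauchy--Schwarz inequality, the inactive intervals contribute at most the last three terms of~\eqref{eq:transfer}.

\emph{Step 3: Active intervals.} Here \eqref{eq:frozen} implies
\begin{equation}\label{eq:active}
 \norm{F_\lambda-G_j}_2+\nu\norm{\Delta v_\lambda}_2\le\tfrac1{10}\norm{G_j}_2+C_1\lambda^{1/2}\Xi .
\end{equation}
We measure the misalignment of $v_\lambda$ with $G_j$ by
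\[
 h=\lambda^{1/2}H(v_\lambda),\qquad H(y)=\Bigl(\frac12\norm y_2-\frac{(G_j,y)_2}{\norm{G_j}_2}\Bigr)_+ .
\]
On $\{H>0\}$, we have $\norm{\nabla H}_2\le\frac32$ and $(\nabla H,G_j)_2\le-\frac12\norm{G_j}_2$. By Lemma~\ref{lem:radial} and \eqref{eq:active}, the noise coefficient of $h$ on $I_j$ is $\sigma h$, and its drift is at most
\[
 \one_{\{h>0\}}\bigl(-\tfrac13\lambda^{1/2}\norm{G_j}_2+C\lambda\Xi\bigr).
\]
Apply It\^o's formula to $\phi_a(h)$ on $I_j$ and discard the nonpositive second-order term. The initial value is at most~$a$. If $x_\lambda<2a$, then $h\le3a$ and $\phi_a'(h)\ge\frac1{16}$. Let $n_{\rm act}$ be the number of active indices. Taking expectations and summing over $j$, we obtain
\begin{equation}\label{eq:misaligned}
 \E\sum_{j\text{ active}}\int_{I_j}\one_{\{h>0,\ x_\lambda<2a\}}\lambda^{1/2}\norm{G_j}_2\rd t\le Ca\,\E n_{\rm act}+C\lambda\,\E\int\Xi\rd t .
\end{equation}
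Now let $x_\lambda<2a$. If $h=0$, then $(G_j,v_\lambda)_2\ge\frac12\norm{G_j}_2\norm{v_\lambda}_2$, and \eqref{eq:active} gives $(F_\lambda,v_\lambda)_-\le Ca\Xi$. If $h>0$, it gives $(F_\lambda,v_\lambda)_-\le Ca\lambda^{-1/2}\norm{G_j}_2+Ca\Xi$. By \eqref{eq:misaligned}, the active intervals contribute at most
\begin{equation}\label{eq:active-total}
 Ca^2\lambda^{-1}\,\E n_{\rm act}+Ca\,\E\int\Xi\rd t .
\end{equation}

\emph{Step 4: Counting.} Let $j\ge1$ be active. Since $t_j<\tau$, we have $|w^j-w^{j-1}|_\lambda=\zeta$. On the preceding interval $I_{j-1}$,
\[
 E^{1/2}\ge|\Pi_{\le N}w|_\lambda\ge\ell_j-2\zeta\ge N^{1/2}.
\]
The equation for $w$ contains no noise. Together with Lemma~\ref{lem:product} at frequency $N$, it gives on $I_{j-1}$
\[
 |\del_t\Pi_{\le N}w|_\lambda\le\lambda\bigl(\nu NE^{1/2}+C_0N^{1/2}E\bigr)\le C\lambda N^{1/2}E .
\]
Therefore $\zeta\le C\lambda N^{1/2}\int_{I_{j-1}}E\rd t$. If $j=0$ is active, then $\zeta\le\ell_0\le\lambda\norm{u_0}_2$. Altogether,
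\[
 \E n_{\rm act}\le C\lambda N^{1/2}\zeta^{-1}\cE,
\]
and \eqref{eq:active-total} is bounded by the first three terms of~\eqref{eq:transfer}.
\end{proof}

\subsection{Summation over frequencies and amplitudes}
\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Let $\eps\in(0,1)$. Constants without the subscript $\eps$ are independent of it. If $x_\lambda<\eps\lambda^{-1/10}$, then $|(F_\lambda,v_\lambda)_2|\le C_0\eps\lambda^{-1/10}E$, which is summable in~$\lambda$. We cover the remaining values of $x_\lambda$ by Lemma~\ref{lem:transfer}, with
\[
 a=\eps\lambda^{-1/10}A,\qquad N=4\lambda A^{3/5},\qquad\zeta=2\lambda^{1/2}A^{12/5},\qquad A\in\DD,
\]
and we sum the four terms of \eqref{eq:transfer} over $\lambda,A\in\DD$.

The first two terms are at most $\eps^2\lambda^{-1/5}A^{-1/10}\cE$ and $\eps\lambda^{-1/10}A^{-1/5}\cE$. Their sums are at most~$C\eps\cE$.

In the third term, $V>\zeta$ forces $A\le(V\lambda^{-1/2})^{1/2}$. Since $V\le\lambda^{1/6}\norm v_{\HH^{5/6}}$,
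\[
 \sum_{A\in\DD}a\,\one_{\{V>\zeta\}}V\le2\eps\lambda^{-1/10}\lambda^{-1/4}V^{3/2}\le2\eps\lambda^{-1/10}\norm v_{\HH^{5/6}}^{3/2}.
\]
By \eqref{eq:v-bounds} and the Cauchy--Schwarz inequality, these terms also add up to at most~$C\eps\cE$.

By \eqref{eq:occupation}, the fourth term is at most
\[
 C\zeta\lambda^{-1}a^{-5/2}\cE\le C\eps^{-5/2}\lambda^{-1/4}A^{-1/10}\cE .
\]
Outside a finite set of pairs $(\lambda,A)$ depending only on $\eps$, its sum is at most~$\eps\cE$. On that finite set we use $\cT\le T$, which gives $C_\eps(T\cE)^{1/2}\le\eps\cE+C_\eps T$, with a new~$C_\eps$.

We have shown that $\E\int\sum_\lambda(F_\lambda,v_\lambda)_-\rd t\le C\eps\cE+C_\eps T$. Since $E=\norm{\nabla w}_2^2+r^2$, \eqref{eq:w-blocks} and \eqref{eq:v-bounds} yield
\[
 \E\Bigl[\,\sup_{t\le\tau}\norm w_2^2+\int E\rd t\Bigr]\le C\norm{u_0}_2^2+C\eps\cE+C_\eps T .
\]
Fix $\eps$ with $C\eps\le\frac12$, absorb $\frac12\E\int E\rd t$, and let $\tau\uparrow T\wedge\tau_*$.
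\end{proof}

\section{Almost sure global existence}\label{sec:as}

By \eqref{eq:X0} and \eqref{eq:criterion}, it remains to control $\int\norm{\nabla\nabla_hu}_2^2\rd t$. The poloidal and toroidal parts of the horizontal enstrophy have to be weighted differently. In the scenario of Remark~\ref{rem:as} with $k=3$, both $\norm{\nabla_hv}_2$ and $\norm{\nabla_hw}_2^{1/2}$ are of order~$\lambda^{1/2}$. Accordingly, with a large constant $L\ge1$ to be chosen, we set
\[
 p=\norm{\nabla_hv}_2\le r,\qquad z=\bigl(L^4+\norm{\nabla_hw}_2^2\bigr)^{1/4},\qquad D_v=\norm{\nabla\nabla_hv}_2^2,\qquad D_w=\norm{\nabla\nabla_hw}_2^2,
\]
and
\[
 T_v=(\cB(u),\Delta_hv)_2,\qquad T_w=(\cB(u),\Delta_hw)_2,\qquad\cD=\frac{E+D_w}z+\frac{D_v}p .
\]
If $p=0$, then $v=0$ and $D_v=T_v=T_w=0$. In that case, quotients by $p$ are set to zero.

\subsection{Convection estimates}
\begin{lem}\label{lem:anisotropic}
Let $0<\theta\le\frac12$ and $f,g\in\rH^1(\T^3)$, where $g$ has mean zero. Then
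\[
 \norm{fg}_2\le C_\theta\norm f_2^\theta\bigl(\norm f_2+\norm{\nabla_hf}_2\bigr)^{1-\theta}\norm g_2^{1/2-\theta}\norm{\nabla g}_2^{1/2+\theta}.
\]
\end{lem}
\begin{proof}
We estimate $f$ in $\rL^2_{x_3}\rL^{2/\theta}_{x_h}$ and $g$ in $\rL^\infty_{x_3}\rL^{2/(1-\theta)}_{x_h}$. For $f$, use the two-dimensional Gagliardo--Nirenberg inequality on each horizontal slice. For $g$, use the embedding $\rH^\theta(\T^2)\hookrightarrow\rL^{2/(1-\theta)}(\T^2)$, the trace map $\rH^{\theta+1/2}(\T^3)\to\rH^\theta(\T^2)$, and interpolation.
\end{proof}

\begin{lem}\label{lem:convection}
There are constants $C_L$ and $C_2$, the second one independent of $L$, such that
\[
 \frac{2|T_w|}z+\frac{2|T_v|}p\le\frac\nu2\cD+C_LEz^3+C_2\one_{\{p>Lz\}}\Bigl(p^{24/5}z^{11/5}+\frac{r^2p^5}{z^2}\Bigr).
\]
\end{lem}
\begin{proof}
For $f,g\in\{v,w\}$, let $J_{fg}=\norm{|\nabla f||\nabla_hg|}_2$. Lemma~\ref{lem:horizontal} and $\norm{\nabla u_3}_2=p$ give
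\begin{equation}\label{eq:J}
 \frac{|T_w|}z+\frac{|T_v|}p\le C\Bigl[\Bigl(1+\frac pz\Bigr)(J_{ww}+J_{vw})+J_{wv}+J_{vv}\Bigr].
\end{equation}
Put $\ell_w=z$ and $\ell_v=p$. Since $r^2\le D_v$, we have $\norm{\nabla f}_2^2+\norm{\nabla\nabla_hf}_2^2\le2\ell_f\cD$ for $f\in\{v,w\}$. Lemma~\ref{lem:anisotropic} therefore yields
\begin{equation}\label{eq:J4}
 J_{fg}^4\le C_\theta\,\cD^3\,\norm{\nabla f}_2^{4\theta}\,\ell_f^{2-2\theta}\,\norm{\nabla_hg}_2^{2-4\theta}\,\ell_g^{1+2\theta}.
\end{equation}

If $p\le Lz$, we take $\theta=\frac12$ in all four terms. The fourth power of the right-hand side of \eqref{eq:J} is then at most $C_L\cD^3Ez^3$.

Let $p>Lz$, so that $p\ge z\ge1$. For $f=v$, we take $\theta=\frac12$ and find
\[
 (p/z)^4J_{vw}^4+J_{vv}^4\le C\cD^3\bigl(r^2p^5z^{-2}+r^2p^3\bigr)\le C\cD^3r^2p^5z^{-2}.
\]
For $f=w$, we take $\theta=\frac1{12}$. Since $\norm{\nabla_hw}_2\le z^2$,
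\[
 (p/z)^4J_{ww}^4+J_{wv}^4\le C\cD^3E^{1/6}\bigl(p^4z^{7/3}+p^{17/6}z^{11/6}\bigr)\le C\cD^3(Ez^3)^{1/6}\bigl(p^{24/5}z^{11/5}\bigr)^{5/6}.
\]
In both cases, Young's inequality gives the assertion.
\end{proof}

\subsection{The Lyapunov function and the proof of the theorem}
\begin{proof}[Proof of Theorem~\ref{thm:as}]
\emph{Step 1: The equations for $z$ and $p$.} We have
\begin{equation}\label{eq:zp}
 \rd z=\frac{T_w-\nu D_w}{2z^3}\rd t,\qquad\rd p=\frac{T_v-\nu D_v}p\rd t+\sigma p\rd W .
\end{equation}
The first identity follows by testing the equation for $w$ with $-\Delta_hw$. For the second, let $Q=\exp(\int\sigma\rd W-\frac12\int\sigma^2\rd t)$. On $[0,\tau_n]$, the field $v/Q$ is square integrable in $\HH^2$, and its time derivative $(\nu\Delta v-\cR\cB(u))/Q$ is square integrable in $\HH^0$. Hence, for $\delta>0$,
\[
 \frac{\rd}{\rd t}\bigl((p/Q)^2+\delta\bigr)^{1/2}=\frac{T_v-\nu D_v}{Q^2((p/Q)^2+\delta)^{1/2}} .
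\]
Integrate and let $\delta\downarrow0$. Monotone convergence applies to the term with $D_v$. Dominated convergence applies to the term with $T_v$, because $|T_v|\le Cp\norm{\Delta u}_2^2$ by Lemma~\ref{lem:horizontal}. Thus $p/Q$ is absolutely continuous with derivative $(T_v-\nu D_v)/(pQ)$, and the product rule gives~\eqref{eq:zp}.

\emph{Step 2: It\^o's formula.} Let
\[
 \cN=z^3+p+\frac{zp}{z+p}.
\]
Then $1\le z^3+p\le\cN\le z^3+2p$, and
\[
 3z^2\le\del_z\cN\le4z^2,\qquad1\le\del_p\cN\le2,\qquad\del_p^2\cN=-\frac{2z^2}{(z+p)^3}.
\]
It\^o's formula and \eqref{eq:zp} give
\begin{equation}\label{eq:logN}
 \rd\log\cN\le\frac1\cN\Bigl[-\nu\cD+\nu E+\frac{2|T_w|}z+\frac{2|T_v|}p-\sigma^2\cG\Bigr]\rd t+\rd M,\qquad\cG=\frac{z^2p^2}{(z+p)^3}+\frac{p^2}{2\cN}.
\end{equation}

\emph{Step 3: Absorption.} Suppose that $p>Lz$. Then $r\ge p\ge z\ge L\ge1$, and $k\ge3$ implies $\sigma^2\ge\beta^2r^6$. Consequently,
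\[
 \sigma^2\cG\ge\beta^2\Bigl(\frac{p^5z^2}8+\frac{r^2p^6}{2\cN}\Bigr).
\]
On the other hand, since $\cN/(pz^2)\le z/p+2/z^2\le3/L$,
\[
 p^{24/5}z^{11/5}\le L^{-1/5}p^5z^2,\qquad\frac{r^2p^5}{z^2}\le\frac3L\,\frac{r^2p^6}\cN .
\]
We fix $L$, depending only on $\nu$ and $\beta$, so large that $\sigma^2\cG$ dominates the last term in Lemma~\ref{lem:convection}. As $z^3\le\cN$, inequality \eqref{eq:logN} becomes
\begin{equation}\label{eq:closed}
 \rd\log\cN+\frac\nu2\,\frac\cD\cN\rd t\le CE\rd t+\rd M .
\end{equation}

\emph{Step 4: Conclusion.} Fix $T>0$. By Proposition~\ref{prop:energy}, $\E\int_0^{T\wedge\tau_*}E\rd t<\infty$. Apply Lemma~\ref{lem:sum} to the single process $\log\cN\ge0$ on $[0,T\wedge\tau_n]$, and let $n\to\infty$. By \eqref{eq:closed}, a.s.,
\[
 \sup_{t<T\wedge\tau_*}\cN<\infty,\qquad\int_0^{T\wedge\tau_*}\frac\cD\cN\rd t<\infty .
\]
By \eqref{eq:X0}, $X_0(u)^2\le C(E+D_w+D_v)\le C\cN\cD$. Hence $\int_0^{T\wedge\tau_*}X_0(u)^2\rd t<\infty$ a.s., and \eqref{eq:criterion} shows that $\tau_*>T$ a.s. Since $T$ is arbitrary, $\bP(\tau_*=\infty)=1$. Proposition~\ref{prop:energy} now gives~\eqref{eq:energy-main}.
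\end{proof}

\begin{thebibliography}{99}

\bibitem{Agr} A.~Agresti, \emph{On the absence of blow-up in the 3D Navier--Stokes equations with transport noise}, arXiv:2607.15140.

\bibitem{AV} A.~Agresti and M.~Veraar, \emph{Nonlinear SPDEs and maximal regularity: an extended survey}, NoDEA Nonlinear Differential Equations Appl. \textbf{32} (2025).

\bibitem{BMX} M.~Bagnara, M.~Maurelli, and F.~Xu, \emph{No blow-up by nonlinear It\^o noise for the Euler equations}, arXiv:2305.09852.

\bibitem{BB} M.~Bauer and D.~Bernard, \emph{Stochastic spikes and strong noise limits of stochastic differential equations}, Ann. Henri Poincar\'e \textbf{19} (2018), 653--693.

\bibitem{BK} F.~Brandt and I.~Kukavica, \emph{Regularizing the Navier--Stokes equations by one noise component}, arXiv:2611.02557.

\bibitem{BFZ} Z.~Brze\'zniak, B.~Ferrario, and M.~Zanella, \emph{Existence of ergodic invariant measures for 3D Navier--Stokes equations with superlinear noise}, arXiv:2610.13266.

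\bibitem{BZZ} Z.~Brze\'zniak, S.~Zhang, and G.~Zhou, \emph{Global existence and stability of 3D stochastic NSEs in bounded and unbounded domains driven by a special multiplicative Wiener process}, arXiv:2609.08284.

\bibitem{CT} C.~Cao and E.~S. Titi, \emph{Regularity criteria for the three-dimensional Navier--Stokes equations}, Indiana Univ. Math. J. \textbf{57} (2008), 2643--2661.

\bibitem{CZ15} J.-Y. Chemin and P.~Zhang, \emph{Remarks on the global solutions of 3-D Navier--Stokes system with one slow variable}, arXiv:1403.4042.

\bibitem{CZ16} J.-Y. Chemin and P.~Zhang, \emph{On the critical one component regularity for 3-D Navier--Stokes system}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 131--167.

\bibitem{FL} F.~Flandoli and D.~Luo, \emph{High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations}, Probab. Theory Related Fields \textbf{180} (2021), 309--363.

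\bibitem{GHV} N.~E. Glatt-Holtz and V.~C. Vicol, \emph{Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise}, Ann. Probab. \textbf{42} (2014), 80--145.

\bibitem{HLL} W.~Hong, S.~Li, and W.~Liu, \emph{Stochastic PDEs with generalized coercivity: global well-posedness and finite time extinction}, arXiv:2407.06840.

\bibitem{KZ} I.~Kukavica and M.~Ziane, \emph{One component regularity for the Navier--Stokes equations}, Nonlinearity \textbf{19} (2006), 453--469.

\bibitem{LL} Z.~Lei and F.~Lin, \emph{Global mild solutions of Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1297--1304.

\bibitem{PRST} G.~Ponce, R.~Racke, T.~C. Sideris, and E.~S. Titi, \emph{Global stability of large solutions to the 3D Navier--Stokes equations}, Comm. Math. Phys. \textbf{159} (1994), 329--341.

\bibitem{RZZ} M.~R\"ockner, R.~Zhu, and X.~Zhu, \emph{Local existence and non-explosion of solutions for stochastic fractional partial differential equations driven by multiplicative noise}, Stochastic Process. Appl. \textbf{124} (2014), 1974--2002.

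\bibitem{ZP} Y.~Zhou and M.~Pokorn\'y, \emph{On the regularity of the solutions of the Navier--Stokes equations via one velocity component}, Nonlinearity \textbf{23} (2010), 1097--1107.

\end{thebibliography}

\end{document}
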